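\documentclass[12pt]{extarticle}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{indentfirst,amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Div}{\mathrm{div}}
\newcommand{\F}[1]{\mathbb{F}_{\!#1}}

\begin{document}

\begin{center}
{\Large\bf Exact parameters of non-split toric codes\\[0.2cm] on singular del Pezzo surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf \abstractname.} For every $q$ we find the minimum distance and the weight distribution of Koshelev's $q$-ary BCH codes on non-split toric cubic and quartic del Pezzo surfaces. This decides, for each $q$, his conjecture that his lower bounds are exact. It first fails at $q = 2197$ for the cubic and at $q = 243$ for the quartic, and for the cubic it fails infinitely often. We also study the codes of higher degree $r$. On the quartic they have parameters $[q^2+1,\, 2r(r+1)+1,\, q^2+1-rM]$ if $r \le \sqrt{q}/4$, or if $q$ is prime and $r \le q/66$. Here $M$ is the largest even order of an elliptic $\F{q}$-curve. On the cubic we prove the analogous formula for $r \le \log_9 q - O(1)$ and, for almost all $q$, for $r \le q^{1/4-\varepsilon}$.

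\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In \cite{Koshelev2020} Koshelev introduced two {\it non-split toric codes} $\C_3$, $\C_4$ over a finite field $\F{q}$ of characteristic $p$. They are BCH codes of lengths $n = q^2+q+1$, $q^2+1$ and of dimensions $4$, $5$. His main result \cite[Table 3]{Koshelev2020} is that for $q \ge 3$
\begin{equation} \label{oldBounds}
d(\C_3) \ge n - 3\lfloor N_q(1)/3 \rfloor, \qquad d(\C_4) \ge n - 2\lfloor N_q(1)/2 \rfloor,
\end{equation}
where $N_q(1)$ is the largest order of an elliptic $\F{q}$-curve. He conjectured that both bounds are exact \cite[Conjecture 1]{Koshelev2020}. He also noted that no precise estimate seemed available for the codes $\C_3^{(r)}$, $\C_4^{(r)}$ of higher degree, which come from the multiple polygons \cite[Remark 7]{Koshelev2020}.

We express the weight distributions of $\C_3$, $\C_4$ through class numbers (Theorems \ref{enumerator3}, \ref{enumerator4} and Table \ref{tableMasses}) and give a closed formula for their minimum distances (Theorem \ref{distance}). Corollary \ref{conjecture} describes all $q$ for which the conjecture is false. Then we find the minimum distance of $\C_4^{(r)}$ for $r \le \sqrt{q}/4$, and over prime fields for $r \le q/66$, so that codes of positive rate are included (Theorem \ref{multiple}). The key point is that the quartic surface has about $q/2$ extremal hyperplane sections, no two of which share an $\F{q}$-point (Theorem \ref{packing4}). For $\C_3^{(r)}$ we obtain the exact value in a shorter range. Remarks \ref{digits} and \ref{open} say what remains open.

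The closest earlier work on $\C_3$ is Moisio's count of elements of $\F{q^3}$ with given trace and norm. He related it to a plane cubic \cite[Theorem 5.1]{Moisio}, bounded it by $3\lfloor (\sqrt{q}+1)^2/3 \rfloor$ \cite[Theorem 5.3]{Moisio}, and found its distribution for $p = 3$ \cite[\S 6.1]{Moisio}. For even $q$ the code $\C_4$ contains the ovoid code of \cite{Ding}, whose weights are known. Counting Weierstrass equations to get a weight distribution is a classical method, surveyed in \cite{Schoof1995}.

In higher degree, Little and Schenck \cite[Theorem 3.5]{LittleSchenck}, developing an idea of Zarzar \cite{Zarzar}, proved the inequality $n - d_r \le r(n - d_1)$ for large $q$ on smooth surfaces whose N\'eron--Severi group is generated by a hyperplane section. Disjoint sections appear in their example with $r = 2$, $q = 7$ \cite[\S 4.1]{LittleSchenck}. For the toric surface of degree $6$ see \cite[Theorem 29]{Koshelev2019}. Our lower bound for $d(\C_i^{(r)})$ follows the same plan as these works. The main new ingredient is the proof that it is attained.

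\tableofcontents

\section{Toric del Pezzo surfaces and their hyperplane sections}

Throughout, $i \in \{3,4\}$ and
$$
(n, \ell) := (q^2+q+1,\ 3) \quad \textrm{for } i = 3, \qquad (n, \ell) := (q^2+1,\ 2) \quad \textrm{for } i = 4.
$$
Let $G \subset \F{q^i}^*$ be the subgroup of order $n$ and let $\Tr$ be the trace from $\F{q^i}$ to $\F{q}$. We regard $\P^i$ as the projective space of $\F{q^i} \oplus \F{q} \ni (x, z)$. It has the $\F{q}$-conjugate coordinates $X_j$, $j \in \Z/i$, where $X_j = x^{q^j}$ on $\F{q}$-points. The surfaces of \cite[\S 1.1, \S 1.2]{Koshelev2020} are
$$
S_3\!: X_0X_1X_2 = z^3, \qquad\qquad S_4\!: X_0X_2 = X_1X_3 = z^2.
$$

Each $S_i$ is an anticanonically embedded del Pezzo surface of degree $i$, toric for the torus $T_i := S_i \setminus \{z = 0\}$. The complement of $T_i$ consists of $i$ conjugate lines $L_j$, given by $z = X_j = 0$ on $S_3$ and by $z = X_j = X_{j+1} = 0$ on $S_4$. The singular points are the intersection points of these lines, and the minimal resolution is crepant. Clearly, $S_i(\F{q}) = T_i(\F{q}) = G$.

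The code $\C_i$ consists of the words $\big(\Tr(ax) + b\big)_{x \in G}$ with $a \in \F{q^i}$, $b \in \F{q}$. Put
$$
Z(a,b) := \{x \in G \mid \Tr(ax) + b = 0\}, \qquad F_i(Y) := \sum_{a,\, b} Y^{|Z(a,b)|}.
$$
The coefficient of $Y^N$ in $F_i$ is the number of words of weight $n - N$. We will express it through
$$
h_\ell(N) := \sum_{E} \frac{|\{P \in E(\F{q}) \textrm{ of order } \ell\}|}{|\Aut_{\F{q}}(E)|},
$$
where $E$ runs over the $\F{q}$-isomorphism classes of elliptic curves with $|E(\F{q})| = N$.

\begin{lemma}[{\cite[Proposition III.3.1]{Silverman}}] \label{coordinates}
The pairs $(x,y)$ of Weierstrass coordinate functions on an elliptic $\F{q}$-curve $E$ are obtained from any one of them by the substitutions
$$
(x,y) \mapsto (\lambda^2 x + \alpha,\ \lambda^3 y + \beta x + \gamma), \qquad \lambda \in \F{q}^*, \quad \alpha, \beta, \gamma \in \F{q}.
$$
The group $\Aut_{\F{q}}(E)$ acts freely on these pairs, and its orbits correspond to the distinct Weierstrass equations of $E$.
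\end{lemma}

\subsection{The cubic surface in $\P^3$}

For $b \in \F{q}$, $c \in \F{q}^*$ consider the (possibly singular) projective cubic
$$
V_{b,c}\!: y^2 + bxy - cy = x^3.
$$
For $b \neq 0$ the next lemma is \cite[Theorem 5.1]{Moisio}. We give a short proof for all $b$.

\begin{lemma} \label{count3}
If $a \neq 0$ and $c := a^n$, then $|Z(a,b)| = |V_{b,c}(\F{q})|$.
\end{lemma}

\begin{proof}
For a monic cubic $g \in \F{q}[X]$ let $\alpha(g)$ be the number of elements of $\F{q^3}$ with characteristic polynomial $g$. Let $\beta(g)$ be the number of $(v_0,v_1,v_2) \in \F{q}^3$ with $g = \prod (X - v_j)$, and let $\rho(g)$ be the number of distinct roots of $g$ in $\F{q}$. According to the factorization of $g$, the triple $(\alpha, \beta, \rho)$ is one of
$$
(3,0,0), \quad (0,0,1), \quad (0,6,3), \quad (0,3,2), \quad (1,1,1).
$$
In all cases $\alpha = \beta + 3(1 - \rho)$. Sum this identity over $g = X^3 + bX^2 + sX - c$, $s \in \F{q}$. Since $aG$ is the set of elements of norm $c$, we have $\sum \alpha = |Z(a,b)|$. Also, $\sum \rho = q-1$. Therefore
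$$
|Z(a,b)| = 3 + |\{ (v_0,v_1,v_2) \in \F{q}^3 \mid v_0 + v_1 + v_2 = -b,\ v_0v_1v_2 = c \}|.
$$
The map $(x,y) := (-v_0v_1, -v_0^2v_1)$ identifies these triples with the affine $\F{q}$-points of $V_{b,c}$ having $xy \neq 0$. The other points are $(0,0)$, $(0,c)$, and the point at infinity $\O$.
\end{proof}

\begin{theorem} \label{enumerator3}
Let $\epsilon \in \{0, \pm 1\}$ be congruent to $q$ modulo $3$. Then
$$
F_3(Y) = Y^n + (q-1) + (q^3-1)\Big( Y^{q+1-\epsilon} + \sum_N h_3(N)\, Y^N \Big).
$$
\end{theorem}

\begin{proof}
The first two terms come from $a = 0$. Each $c \in \F{q}^*$ arises from $n$ values of $a$, so it remains to count the pairs $(b,c)$.

The discriminant $-c^3(b^3 + 27c)$ vanishes for exactly $q-1$ pairs, in every characteristic. For such a pair the singular point is rational, and the smooth $\F{q}$-points form a group of order $q-1$, $q$, or $q+1$. This group contains the flex $(0,0)$, which has order $3$. Hence $|V_{b,c}(\F{q})| = q + 1 - \epsilon$.

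Now let $E$ be an elliptic curve. Its equation in coordinates $(x,y)$ has the form $V_{b,c}$ if and only if
$$
\Div(x) = (P) + (-P) - 2(\O), \qquad \Div(y) = 3(P) - 3(\O)
$$
for some $P \in E(\F{q})$ of order $3$. Each such $P$ gives $q-1$ pairs $(x,y)$. By Lemma \ref{coordinates}, exactly $(q-1)h_3(N)$ pairs $(b,c)$ give a smooth curve with $N$ points.
\end{proof}

\subsection{The quartic surface in $\P^4$}

For $u \in \F{q^2}$ write $\bar{u} := u^q$ and $\tr(u) := u + \bar{u}$. For $b \in \F{q}$, $u \in \F{q^2}^*$ consider the projective $\F{q}$-cubic
$$
W_{b,u}\!: y^2 + bxy = x(x-u)(x-\bar{u}).
$$
We will use the following evident fact.
\begin{itemize}
\item[$(*)$] A monic quadratic polynomial over a finite field $K$ with $\rho$ distinct roots in $K$ is the characteristic polynomial of exactly $2 - \rho$ elements of the quadratic extension of $K$.
\end{itemize}

\begin{lemma} \label{count4}
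Let $a \neq 0$ and $u := a^n$. Then $|Z(a,b)| = |W_{b,u}(\F{q})|$, unless $b = 0$ and $u \in \F{q}$. In that case $W_{b,u}$ is singular and $|Z(a,b)| = |W_{b,u}(\F{q})| - q$.
\end{lemma}

\begin{proof}
The set $aZ(a,b)$ consists of the elements of $\F{q^4}$ whose characteristic polynomial over $\F{q^2}$ is $X^2 - wX + u$ with $\tr(w) = -b$. There are $q$ such $w$, so $(*)$ gives
$$
|Z(a,b)| = 2q - |\Omega|, \qquad \textrm{where} \qquad \Omega := \{ v \in \F{q^2}^* \mid \tr(v + u/v) = -b \}.
$$
Fix $x \in \F{q}^*$, and let $\rho_x$ be the number of $\F{q}$-points of $W_{b,u}$ with abscissa $x$. For $v$ with $v\bar{v} = -x$ put $y := v(x - \bar{u})$. Then
$$
\tr(v + u/v) = \tr(v + \bar{u}/\bar{v}) = \tr(y)/x, \qquad y\bar{y} = -x(x-u)(x-\bar{u}).
$$
If $x \neq \bar{u}$, the elements $v \in \Omega$ with $v\bar{v} = -x$ thus correspond bijectively to the elements $y \in \F{q^2}$ with characteristic polynomial $X^2 + bxX - x(x-u)(x-\bar{u})$. By $(*)$ their number is $2 - \rho_x$. If $x = \bar{u}$, then $y = 0$. The number of $v$ is then $0 = 2 - \rho_x$ for $b \neq 0$, and $q + 1 = 2 - \rho_x + q$ for $b = 0$. It remains to note that
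$$
2q - \sum_{x \neq 0} (2 - \rho_x) = 2 + \sum_{x \neq 0} \rho_x = |W_{b,u}(\F{q})|.
$$
\end{proof}

\begin{theorem} \label{enumerator4}
We have
$$
F_4(Y) = Y^n + (q-1) + n(q-1)\Big( F_{sing}(Y) + \sum_N (2q+2-N)\, h_2(N)\, Y^N \Big),
$$
where
$$
F_{sing}(Y) :=
\begin{cases}
Y + qY^{q+1} & \textrm{if } p = 2, \\
\frac{1}{2}\big( 1 + Y^2 + (q+1)Y^q + (q-1)Y^{q+2} \big) & \textrm{if } p > 2.
\end{cases}
$$
\end{theorem}

\begin{proof}
Each $u$ arises from $n$ values of $a$, so we count the pairs $(b,u)$.

Let $E$ be an elliptic curve with $N$ points and Frobenius endomorphism $\pi$. If $E$ has the equation $W_{b,u}$, then $R := (0,0)$ has order $2$, and $P := (u,0)$ satisfies
\begin{equation} \label{pointP}
P + \pi P = R.
\end{equation}
Conversely, let $R \in E(\F{q})$ have order $2$. The isogeny $1 + \pi$ is separable of degree $2q+2-N$, so (\ref{pointP}) has $2q+2-N$ solutions. Every solution satisfies $\pi^2 P = P$ and $P \neq \O, R$. There are $q-1$ pairs of Weierstrass coordinates over $\F{q}$ with
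$$
\Div(x) = 2(R) - 2(\O), \qquad \Div(y) = (P) + (\pi P) + (R) - 3(\O),
$$
and in these coordinates $E$ has an equation $W_{b,u}$ with $u = x(P) \neq 0$. By Lemma \ref{coordinates}, the pairs $(b,u)$ with $W_{b,u} \simeq E$ correspond to the orbits of the free action of $\Aut_{\F{q}}(E)$ on the triples $(x,y,P)$. This gives the sum over $N$.

We turn to the singular curves. For $p = 2$ the discriminant is $b^4(u\bar{u})^2$, and $W_{0,u}$ has $q+1$ points. By Lemma \ref{count4}, we get $q+1$ zeros for $q^2-q$ values of $u$, and one zero for $q-1$ values.

For $p > 2$ the curve is isomorphic to $y^2 = x\big( x^2 + (b^2/4 - \tr(u))x + u\bar{u} \big)$. It is singular if and only if the quadratic factor is $(x-s)^2$ for some $s \in \F{q}^*$, that is,
$$
u = s\lambda, \qquad \lambda^{q+1} = 1, \qquad b^2/4 = s(\lambda + \lambda^{-1} - 2).
$$
It then has $q + 1 - \eta(s)$ points, where $\eta$ is the quadratic character of $\F{q}$. The value $\lambda = 1$ is the exceptional case of Lemma \ref{count4}, with $1 - \eta(s)$ zeros. For $\lambda = \kappa^2 \neq 1$ we have $\lambda + \lambda^{-1} - 2 = (\kappa - \kappa^{-1})^2 \neq 0$ and $\kappa^{q+1} = \pm 1$. This element is a square in $\F{q}$ exactly when $\kappa^{q+1} = -1$. That happens for $(q+1)/2$ values of $\lambda$, and fails for the other $(q-1)/2$ values $\lambda \neq 1$. Hence a square $s$ gives $q+1$ further pairs $(b,u)$, with $q$ zeros, and a non-square $s$ gives $q-1$ further pairs, with $q+2$ zeros.
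\end{proof}

The solutions of (\ref{pointP}) also yield many disjoint sections.

\begin{theorem} \label{packing4}
Let $E$ be an elliptic $\F{q}$-curve of even order $N$. Then there are at least $q + 1 - N/2$ pairwise disjoint sets $Z(a,b)$ of cardinality $N$.
\end{theorem}

\begin{proof}
Write $E\!: y^2 + a_1xy = x^3 + Ax^2 + Bx$ and $R = (0,0)$, where $a_1 = 1$ for $p = 2$ and $a_1 = 0$ for $p > 2$. For a solution $P$ of (\ref{pointP}), the line cutting out $P$, $\pi P$, $R$ is $y = \sigma x$ with $\sigma \in \F{q}$. Thus $P = (u, \sigma u)$, and the substitution $y \mapsto y + \sigma x$ turns $E$ into $W_{b,u}$, where
\begin{equation} \label{family}
b = a_1 + 2\sigma, \qquad u\bar{u} = B, \qquad \tr(u) = \sigma^2 + a_1\sigma - A.
\end{equation}

{\it The case $p = 2$.} Here $b = 1$. The $2q+2-N$ points $P$ give at least $q+1-N/2$ values of $u$. By (\ref{family}) they all have the same trace from $\F{q^2}$ to $\F{2}$. For each of them put $a := \sqrt{u} \in \F{q^2}$. Then $a^n = u$, hence $|Z(a,1)| = N$.

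Suppose that $x \in Z(a,1) \cap Z(a',1)$ with $a \neq a'$, and let $w := x + x^{q^2}$. Multiplying $aw + \bar{a}\bar{w} = 1$ by $a$, we get $a^2w + \sqrt{B}\,\bar{w} = a$. Adding the same equation for $a'$ gives $(a + a')w = 1$. So $w^{-2} = u + u'$ has trace $0$ to $\F{2}$, and $X^2 + wX + 1$ has two distinct roots in $\F{q^2}$. But it is the characteristic polynomial of $x$, which contradicts $(*)$.

{\it The case $p > 2$.} Here we have $2q+2-N$ distinct pairs $(b,u)$. All the $u$ lie in one coset of the cyclic group $U := \{\gamma \in \F{q^2} \mid \gamma\bar{\gamma} = 1\}$. Hence, for a suitable $u_0$ in this coset, at least half of the pairs have $u = \gamma^2u_0$ with $\gamma \in U$. Keep only these pairs, and fix one $\gamma$ for each $u$. Choose $a_0$ with $a_0^n = u_0$. Then $(\gamma a_0)^n = u$, hence $|Z(\gamma a_0, b)| = N$. By (\ref{family}), each $(\gamma, b) \in \F{q^2} \oplus \F{q}$ is a zero of the ternary quadratic $\F{q}$-form
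$$
\Phi(\gamma, b) := 4\,\tr(u_0\gamma^2) + 4A\gamma\bar{\gamma} - b^2.
$$
This form is non-degenerate, because $A^2 \neq 4B = 4u_0\bar{u}_0$.

Suppose that $x$ lies in the sets attached to two different pairs $(\gamma, b)$, $(\gamma', b')$. Clearly, $\gamma \neq \gamma'$, and therefore $\gamma^2 \neq \gamma'^2$. The characteristic polynomial of $a_0x$ over $\F{q^2}$ is $X^2 - wX + u_0$, where
$$
\gamma^2w + \bar{w} = -b\gamma, \qquad \gamma'^2w + \bar{w} = -b'\gamma'.
$$
So $(\gamma^2 - \gamma'^2)w = b'\gamma' - b\gamma$. Using $b^2\gamma^2 = 4(u_0\gamma^4 + A\gamma^2 + \bar{u}_0)$ and the same identity for $(\gamma', b')$, we obtain
$$
(\gamma^2 - \gamma'^2)^2(w^2 - 4u_0) = \gamma\gamma'\beta, \qquad \textrm{where} \qquad
\beta := 8\,\tr(u_0\gamma\gamma') + 4A\,\tr(\gamma\bar{\gamma}') - 2bb'.
$$
Now $\beta \in \F{q}$ is the value of the polar form of $\Phi$ at two non-proportional zeros of $\Phi$. A smooth conic contains no line, so $\beta \neq 0$. All elements of $U$ and of $\F{q}^*$ are squares in $\F{q^2}$. Thus $w^2 - 4u_0$ is a non-zero square in $\F{q^2}$, which again contradicts $(*)$.
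\end{proof}

\section{Elliptic curves with a point of order $2$ or $3$}

Let $H(\Delta)$ be the {\it Hurwitz class number}. It counts the $\mathrm{SL}(2,\Z)$-classes of positive definite integral binary quadratic forms of discriminant $-\Delta$, the multiples of $x^2+y^2$ and $x^2+xy+y^2$ having weights $1/2$ and $1/3$. It is $0$ if there are no such forms. The {\it mass} of a set of isomorphism classes of elliptic curves is the sum of $1/|\Aut_{\F{q}}(E)|$ over the set. The next theorem is due to Deuring, Waterhouse, and Schoof.

\begin{theorem}[{\cite[Theorem 4.1]{Waterhouse}, \cite[\S 4]{Schoof1987}, \cite[\S 3]{KaplanPetrow}}] \label{Deuring}
Elliptic $\F{q}$-curves of order $N = q+1+t$ exist only in the following cases.
\begin{enumerate}
\item Either $p \nmid t$ and $\Delta := 4q - t^2 > 0$, or $q$ is a non-square, $t = 0$, and $\Delta := 4p$. The mass is $H(\Delta)/2 > 0$. If $\ell \mid N$, the curves with $(\Z/\ell)^2 \subset E(\F{q})$ have mass $H(\Delta/\ell^2)/2$.
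\item $q$ is a square and $t^2 = 4q$. The mass is $(p-1)/24$, and $E(\F{q}) \simeq (\Z/\sqrt{N})^2$.
\item $q$ is a square and $t^2 = q$ $($resp. $t = 0)$. The mass is $\big(1 - (\frac{-3}{p})\big)/6$ $\big($resp. $\big(1 - (\frac{-4}{p})\big)/4\big)$, and $E(\F{q})$ is cyclic.
\item $q$ is a non-square, $p \le 3$, and $t^2 = pq$.
\end{enumerate}
\end{theorem}

For $p \nmid t$ the last assertion of case 1 is usually stated under the conditions $\ell^2 \mid N$ and $\ell \mid t+2$, the mass being $0$ otherwise. Since $\ell \mid N$ and $\Delta = 4N - (t+2)^2$, these conditions hold exactly when $H(\Delta/\ell^2) \neq 0$. In case 4 the number $N$ is prime to $6$. Thus $h_\ell(N)$ is given by Table \ref{tableMasses} for $\ell \mid N$, and it vanishes in all other cases.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c}
$t = N - q - 1$ & $h_\ell(N)$ \\ \hline\hline
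as in case 1 & $(\ell-1)\big( H(\Delta) + \ell H(\Delta/\ell^2) \big)/2$ \\ \hline
$t^2 = 4q$ & $(\ell^2-1)(p-1)/24$ \\ \hline
$t^2 = q$ & $(\ell-1)\big(1 - (\frac{-3}{p})\big)/6$ \\ \hline
$t = 0$, $q$ is a square & $(\ell-1)\big(1 - (\frac{-4}{p})\big)/4$
\end{tabular}
\caption{The numbers $h_\ell(N)$ for $\ell \mid N$}
\label{tableMasses}
\end{table}

Put $m := \lfloor 2\sqrt{q} \rfloor$, and let $\tau_i$ be the largest integer $\le m$ such that $\ell \mid q + 1 + \tau_i$. Define
\begin{equation} \label{definitionM}
t_i :=
\begin{cases}
\tau_i - \ell & \textrm{if $q$ is a non-square and } p \mid \tau_i, \\
\tau_i & \textrm{otherwise},
\end{cases}
\qquad\qquad M_i := q + 1 + t_i.
\end{equation}
Note that $2\sqrt{q} - 2\ell < t_i \le 2\sqrt{q}$.

\begin{lemma} \label{maximalOrder}
Let $q \ge 3$. Then $t_i \ge 1$, and $M_i$ is the largest multiple of $\ell$ that is the order of an elliptic $\F{q}$-curve. If $q$ is a prime or a square, then $t_i = \tau_i$.
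\end{lemma}

\begin{proof}
By the Hasse bound, no such order exceeds $q + 1 + \tau_i$. Also, $\tau_i \ge m - 2 \ge 1$. If $q$ is a square, then $q + 1 + m$ is a square, so it is $0$ or $1$ modulo $\ell$. Hence $\tau_i \in \{m, m-1\}$, and both values occur in Theorem \ref{Deuring}. Any $\tau_i$ prime to $p$ occurs as well.

Let $q$ be a non-square and $p \mid \tau_i$. Then $\tau_i$ does not occur, since $\tau_i \neq 0$ and case 4 is impossible. From $\ell \mid q + 1 + \tau_i$ we get $p \neq \ell$, so $p \nmid \tau_i - \ell$. Further, $\tau_i < p$ for primes $q \ge 5$, $\tau_i = 2$ for $q = 3$, and $\tau_i$ is odd for $q = 8$. Therefore $q$ is not prime and $q \ge 27$. Thus $\tau_i - \ell \ge m - 5 \ge 1$, and this value occurs.
\end{proof}

\section{Codes associated with the polygons $Pol_3$, $Pol_4$}

Theorems \ref{enumerator3}, \ref{enumerator4} and Table \ref{tableMasses} give the weight distributions of $\C_3$, $\C_4$ for all $q$. For example, for $q = 2$ they give $F_3 = 1 + 7Y^3 + 7Y^4 + Y^7$ and $F_4 = (1+Y)^5$, that is, the Hamming code and the whole space.

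\begin{theorem} \label{distance}
For all $q \ge 3$ we have $d(\C_i) = n - M_i$, where $M_i$ is defined in {\rm(\ref{definitionM})}.
\end{theorem}

\begin{proof}
By Lemma \ref{maximalOrder}, the largest $N$ with $h_\ell(N) > 0$ is $M_i$, and $M_i \ge q+2$. The factor $2q+2-N$ is positive. The remaining non-zero words in Theorems \ref{enumerator3}, \ref{enumerator4} have at most $q+2$ zeros.
\end{proof}

Table \ref{tableCodes} lists the resulting parameters. There $d^*$ is the designed distance from \cite[Table 4]{Koshelev2020}, and $\delta := n - \sum_{j<k} \lceil d/q^j \rceil$ is the defect of the Griesmer bound.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c|c}
code & $n$ & $k$ & $d$ & $d - d^*$ & $\delta$ (for $q \ge 5$) \\ \hline\hline
$\C_3$ & $q^2+q+1$ & $4$ & $q^2 - t_3$ & $q - t_3$ & $t_3 - 1$ \\ \hline
$\C_4$ & $q^2+1$ & $5$ & $q^2 - q - t_4$ & $q - 1 - t_4$ & $t_4 - 1$
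\end{tabular}
\caption{The exact parameters of $\C_3$, $\C_4$ for $q \ge 3$}
\label{tableCodes}
\end{table}

\begin{corollary} \label{conjecture}
Let $q \ge 3$. If $q$ is a non-square, $\tau_i < m$, and $p \mid \tau_i$, then $d(\C_i)$ exceeds the bound {\rm(\ref{oldBounds})} by exactly $\ell$. Otherwise the bound is exact. Moreover:
\begin{enumerate}
\item The bound is exact if $q$ is a prime or a square, and for $\C_3$ if $p = 3$, and for $\C_4$ if $p = 2;$
\item The smallest exception for $\C_4$ is $q = 3^5$, where $d = 58778$ and the bound is $58776;$
\item The smallest exception for $\C_3$ is $q = 13^3$, where $d = 4826721$ and the bound is $4826718;$
\item Infinitely many powers of $2$ are exceptions for $\C_3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Recall \cite[\S 3]{Koshelev2020} that $N_q(1) = q + m$ if $q$ is neither a prime nor a square and $p \mid m$, and that $N_q(1) = q + m + 1$ otherwise. Hence $\ell\lfloor N_q(1)/\ell \rfloor$ equals $q + 1 + \tau_i - \ell$ if $\tau_i = m$ and $t_i \neq \tau_i$, and it equals $q + 1 + \tau_i$ in all other cases. Comparing this with (\ref{definitionM}), we get the criterion. Statement 1 follows from Lemma \ref{maximalOrder} and its proof. Statements 2 and 3 follow from Table \ref{tableSmall}, which contains all $q \le 2197$ other than primes and squares.

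Let $q = 2^{2j+1}$, so that $3 \mid q+1$. The irrational number $\sqrt{2}/3$ has infinitely many blocks $01$ in its binary expansion. So for infinitely many $j$ the fractional part of $2\sqrt{q}/6 = 2^j\sqrt{2}/3$ lies in $[1/4, 1/2)$. Then $m \equiv 1$ or $2 \pmod 6$, whence $\tau_3 < m$ and $6 \mid \tau_3$.
\end{proof}

\begin{table}[h]
\centering
{\small
\begin{tabular}{c||c|c|c|c|c|c|c|c|c|c|c|c}
$q$ & 8 & 27 & 32 & 125 & 128 & 243 & 343 & 512 & 1331 & 2048 & 2187 & 2197 \\ \hline\hline
$m$ & 5 & 10 & 11 & 22 & 22 & 31 & 37 & 45 & 72 & 90 & 93 & 93 \\ \hline
$\tau_3$ & 3 & 8 & 9 & 21 & 21 & 29 & 37 & 45 & 72 & 90 & 92 & {\bf 91} \\ \hline
$\tau_4$ & 5 & 10 & 11 & 22 & 21 & {\bf 30} & 36 & 45 & 72 & 89 & 92 & 92
\end{tabular}}
\caption{The first exceptions (in bold)}
\label{tableSmall}
\end{table}

\begin{remark} \label{digits}
For $\C_4$ the exceptions are the odd $q$ with $m \equiv 1 \pmod{2p}$. We do not know whether there are infinitely many. For $q = 3^{2j+1}$ the condition says that the fractional part of $3^{j-1}\sqrt{3}$ lies in $[1/6, 1/3)$. This happens infinitely often if and only if both $0$ and $2$ occur infinitely often among the ternary digits of $\sqrt{3}$.
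\end{remark}

\section{Codes associated with the multiple polygons}

The code $\C_i^{(r)}$ of the polygon $rPol_i$ is obtained by evaluating the $\F{q}$-forms of degree $r$ at the points $(x:1)$, $x \in G$. Since $S_i$ is a complete intersection, these forms give all of $H^0(S_i, \O(r))$, a space of dimension $1 + ir(r+1)/2$.

Put $c_i := 3i(3i-1)/2$, so that $c_3 = 36$ and $c_4 = 66$. We call an integer $r \ge 1$ {\it admissible} if
$$
r \le \sqrt{q}/i, \qquad \textrm{or} \qquad q \textrm{ is prime and } r \le q/c_i.
$$
In both cases $r \le q/i^2$.

\subsection{Curves of higher degree}

\begin{theorem}[St\"ohr--Voloch {\cite[\S 2, Theorem 2.13]{StohrVoloch}}] \label{SV}
Let $C$ be a smooth projective absolutely irreducible $\F{q}$-curve of genus $g$. If it has a base-point-free linear $\F{q}$-system of dimension $e \ge 1$ and degree $D < p$, then
$$
|C(\F{q})| \le (e-1)(g-1) + (q+e)D/e.
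$$
\end{theorem}

\noindent The condition $D < p$ ensures that the Frobenius orders of the system are $0, 1, \dots, e-1$.

\begin{lemma} \label{degree}
The degree of any $\F{q}$-curve on $S_i$ is divisible by $i$.
\end{lemma}

\begin{proof}
By \cite[Theorem 4.1.3]{CoxLittleSchenck}, the group of Weil divisor classes of $S_i$ over $\overline{\F{q}}$ is generated by the $L_j$. The relations are the divisors of the functions $X_j/z$. These are the cyclic shifts of $2L_0 - L_1 - L_2$ for $i = 3$, and of $L_0 + L_1 - L_2 - L_3$ for $i = 4$. Hence $\theta\big(\sum k_jL_j\big) := \sum jk_j \in \Z/i$ is well defined on classes. The Frobenius action $L_j \mapsto L_{j+1}$ adds to $\theta$ the degree of the class, and it fixes the class of an $\F{q}$-curve.
\end{proof}

\begin{lemma} \label{irreducible}
Let $C \subset S_i$ be an $\F{q}$-irreducible curve of degree $is$, where $s$ is admissible. Then $|C(\F{q})| \le sM_i$, and equality is possible only for a hyperplane section.
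\end{lemma}

\begin{proof}
If $C$ is not absolutely irreducible, its $\F{q}$-points lie on two distinct irreducible curves of degree $\le is/2$. By B\'ezout's inequality their number is at most $4s^2 < sq$.

Let $C$ be absolutely irreducible. Denote by $C'$ its proper preimage on the minimal resolution $S'$, and by $\widetilde{C}$ its normalization, of genus $g$. We have $K_{S'}^2 = i$ and $K_{S'} \cdot C' = -is$. The Hodge index theorem gives $C'^2 \le is^2$, so the arithmetic genus of $C'$ satisfies
$$
p_a \le 1 + is(s-1)/2.
$$
The $\F{q}$-points of $S_i$ are smooth, and $C'$ has at most $p_a - g$ singular points. With the Weil bound this yields
\begin{equation} \label{Weil}
|C(\F{q})| \le |\widetilde{C}(\F{q})| + p_a - g \le q + 1 + 2p_a\sqrt{q}.
\end{equation}

Let $s = 1$. If $p_a = 0$, then $|C(\F{q})| \le q + 1 < M_i$. If $p_a = 1$, then equality holds in the Hodge index theorem. So $C'$ is numerically equivalent to $-K_{S'}$, and hence linearly equivalent to it, because $S'$ is geometrically rational. Thus $C$ is a hyperplane section, and Theorem \ref{distance} applies.

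Let $2 \le s \le \sqrt{q}/i$. Then $\sqrt{q} \ge 6$, so $t_i > 2\sqrt{q} - 6 \ge \sqrt{q}$. Now (\ref{Weil}) gives
$$
|C(\F{q})| \le q + 1 + 2\sqrt{q} + (s-1)q < s(q + 1 + t_i).
$$

In the remaining case $q$ is prime and $3 \le s \le q/c_i$; indeed, $2 \le q/c_i$ implies $2 \le \sqrt{q}/i$. Since $is > 2i$, no non-zero element of $H^0(S_i, \O(2))$ vanishes on $C$. So the quadrics cut out on $\widetilde{C}$ a base-point-free system of dimension $3i$ and degree $2is < p$. Theorem \ref{SV} and the first inequality of (\ref{Weil}) give
$$
|C(\F{q})| \le (3i-1)(p_a - 1) + \frac{2s(q + 3i)}{3} \le s\left( \frac{c_i(s-1)}{3} + 2i + \frac{2q}{3} \right) < sq,
$$
because $c_is \le q$ and $6i < c_i$.
\end{proof}

\begin{corollary} \label{reduction}
For admissible $r$ the code $\C_i^{(r)}$ has dimension $1 + ir(r+1)/2$ and minimum distance $d \ge n - rM_i$. Equality holds if and only if there are $r$ pairwise disjoint sets $Z(a,b)$ of cardinality $M_i$.
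\end{corollary}

\begin{proof}
By Lemma \ref{degree}, the divisor of a non-zero section of $\O(r)$ is a sum of $\F{q}$-irreducible curves of degrees $is_j$, where $\sum s_j = r$. By Lemma \ref{irreducible} it has at most $rM_i$ points over $\F{q}$. Equality means that it is a sum of $r$ hyperplane sections with $M_i$ points each, no two of which share an $\F{q}$-point. Finally, $rM_i < n$, so the evaluation map is injective.
\end{proof}

\subsection{Disjoint plane sections of the cubic surface}

On $S_3$ we have no analogue of Theorem \ref{packing4}. Instead we translate one section by elements of $G$ and apply the usual greedy search for a clique in a pseudorandom graph. In this subsection $q$ is large and all implied constants are absolute.

Fix a plane section $E$ with $M_3 > q+2$ points, and put $Z := E(\F{q})$, $E^\circ := E \cap T_3$. The cubic $E$ is $\F{q}$-irreducible by Lemma \ref{degree}. Having more than $q+2$ points, it is smooth of genus $1$. All $X_j$ enter its equation with non-zero coefficients. So $E$ avoids the singular points of $S_3$ and meets each $L_j$ transversally at one point $P_j$.

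\begin{lemma} \label{characters}
Let $C$ be a smooth projective absolutely irreducible $\F{q}$-curve of genus $g$, and let $\varphi\!: C \to E$ be a non-constant $\F{q}$-morphism of separable degree $\le 2$. For every character $\chi \neq 1$ of $G$,
$$
\Big| \sum_{P \in C(\F{q})} \chi(\varphi(P)) \Big| \le (2g+4)\sqrt{q}.
$$
\end{lemma}

\begin{proof}
The Lang isogeny $T_3 \to T_3$ is an \'etale cover with group $G$, whose Frobenius element at $x \in G$ is $x$ itself \cite[Chapter VI]{Serre}. We claim that its restriction to $E^\circ$ is geometrically connected. Otherwise a subcover of some prime degree $l \mid n$ splits over $E^\circ$. By Kummer theory, some Laurent monomial in the $X_j/z$ that is not an $l$-th power on $T_3$ then becomes $f^l$ on $E$. The divisor of $f$ is supported on the $P_j$ and is not the divisor of a monomial. The divisors of monomials are generated by the shifts of $2P_0 - P_1 - P_2$, so they have index $3$ among the divisors of degree $0$ supported on the $P_j$. Hence all the latter are principal. This is false for $P_0 - P_1$, and the claim follows.

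Since $n$ is odd, the cover stays geometrically connected after the base change $\varphi$. It is tamely ramified, at no more than $6$ geometric points of $C$. By Weil's theorem \cite[Chapter 9]{Rosen}, the $L$-function of $\chi$ on $C$ is a polynomial of degree $\le 2g - 2 + 6$ whose inverse roots have absolute value $\sqrt{q}$. The sum in question is its linear coefficient.
\end{proof}

\begin{theorem} \label{packing3}
There is an absolute constant $c_0 \ge 1$ such that for $i = 3$ and $q \ge c_0 9^r$ there are $r$ pairwise disjoint sets $Z(a,b)$ of cardinality $M_3$.
\end{theorem}

\begin{proof}
Since $xZ(a,b) = Z(a/x, b)$, it suffices to find $r$ disjoint translates of $Z$. Let $B \subset T_3(\overline{\F{q}})$ be the stabilizer of $E$. Its elements satisfy $X_0 = X_1 = X_2$, so $|B| \le 3$. For $x \notin B$ the curves $E$ and $xE$ have at most $3$ common geometric points. For $x \in G$ put
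$$
\nu(x) := |Z \cap xZ|, \qquad
\beta(x) := \begin{cases} \nu(x)(\nu(x)-1) & \textrm{if } x \notin B, \\ 0 & \textrm{if } x \in B, \end{cases}
\qquad \psi := \beta - 3(\nu - 1).
$$
Then $\psi(x) = 3$ if $\nu(x) = 0$, and $\psi(x) \le 0$ otherwise. Write $\widehat{\psi}(\chi) := \sum_{x \in G} \psi(x)\chi(x)$, and similarly for $\nu$ and $\beta$.

The number $\beta(x)$ counts the $\F{q}$-points over $x$ of the variety
$$
\Sigma := \{ (x,u,v) \in (T_3 \setminus B) \times E^\circ \times E^\circ \mid u \neq v,\ xu \in E,\ xv \in E \}.
$$
It has finite fibers over $T_3$, so $\dim \Sigma \le 2$. It is defined by boundedly many equations and inequations of bounded degree. By the Lang--Weil estimate \cite{LangWeil}, either $|\Sigma(\F{q})| = O(q)$, or $\Sigma$ has an absolutely irreducible $\F{q}$-component of dimension $2$ and $|\Sigma(\F{q})| \ge q^2 - O(q^{3/2})$. The first case is excluded by
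$$
|\Sigma(\F{q})| = \widehat{\beta}(1) \ge \sum_{x \in G \setminus B} (\nu(x) - 1) \ge M_3^2 - 3M_3 - n = 4q^{3/2} + O(q).
$$
Hence $\widehat{\psi}(1) = \widehat{\beta}(1) - 3(M_3^2 - n) \ge n - O(q^{3/2})$.

Let $\chi \neq 1$. Lemma \ref{characters} with $C = E$ gives $\widehat{\nu}(\chi) = |\sum_{u \in Z} \chi(u)|^2 = O(q)$. For $u \in Z$ let $\Sigma_u$ be the fiber of $\Sigma$ over $u$. The map $\Sigma_u \to E$, $(x,u,v) \mapsto xu$, has at most $2$ geometric points in each fiber. Up to $O(1)$ points, $\Sigma_u(\F{q})$ is therefore the disjoint union of the sets $C(\F{q})$ for $O(1)$ curves $C$ as in Lemma \ref{characters}, each of genus $O(1)$. These are the smooth models of the absolutely irreducible one-dimensional $\F{q}$-components of $\Sigma_u$. So the sum of $\chi(x) = \chi(xu)/\chi(u)$ over $\Sigma_u(\F{q})$ is $O(\sqrt{q})$. Summing over $u$, we get $\widehat{\beta}(\chi) = O(q^{3/2})$, and thus $\widehat{\psi}(\chi) = O(q^{3/2})$.

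By Parseval's identity, there is an absolute constant $c$ such that for every $A \subset G$
$$
\sum_{x,\, y \in A} \psi(x/y) = \frac{1}{n} \sum_{\chi} \widehat{\psi}(\chi) \Big| \sum_{x \in A} \chi(x) \Big|^2 \ge |A|^2 - 3cq^{3/2}|A|.
$$
Hence every non-empty $A$ contains an element $x$ for which $A' := \{ y \in A \mid xZ \cap yZ = \emptyset \}$ has at least $|A|/3 - cq^{3/2}$ elements. Start with $A = G$, choose $x$, replace $A$ by $A'$, and repeat. After $r-1$ steps at least $n/3^{r-1} - \frac{3}{2}cq^{3/2}$ elements remain. This number is positive if $\sqrt{q} \ge 3^rc$.
\end{proof}

\subsection{The minimum distance}

\begin{theorem} \label{multiple}
Let $r$ be admissible. Then $\C_4^{(r)}$ has the parameters
$$
[\, q^2+1,\ \ 2r(r+1)+1,\ \ q^2+1-rM_4 \,].
$$
The code $\C_3^{(r)}$ has the parameters
$$
[\, q^2+q+1,\ \ 3r(r+1)/2+1,\ \ q^2+q+1-rM_3 \,]
$$
in each of the following cases:
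\begin{enumerate}
\item $q \ge c_09^r;$
\item $r \le \lceil h_3(M_3) \rceil;$
\item $q$ is a square and $\sqrt{q} \equiv 2 \pmod 3$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{reduction} we need $r$ disjoint sets $Z(a,b)$ of cardinality $M_i$. For $i = 4$ we have $q \ge 16$. Lemma \ref{maximalOrder} and Theorem \ref{packing4} provide at least $(\sqrt{q}-1)^2/2 > q/16 \ge r$ such sets.

Let $i = 3$. Case 1 is Theorem \ref{packing3}. By Theorem \ref{enumerator3}, at least $(q^3-1)h_3(M_3)$ pairs $(a,b)$ with $a \neq 0$ satisfy $|Z(a,b)| = M_3$. So at least $\lceil h_3(M_3) \rceil$ of them share the same $a$, and their sets are disjoint. This proves case 2.

In case 3 put $Q := \sqrt{q}$, so that $M_3 = (Q+1)^2$. Take $y \in \F{q^3}^*$ whose norm is not a cube in $\F{q}$. The line $\F{q}y$ does not meet $G$. Hence the $q+1$ two-dimensional subspaces containing it cut $G$ into disjoint sets $Z(a,0)$. The curves $V_{0,c}$ have $j$-invariant $0$, so they are supersingular, as $p \equiv 2 \pmod 3$. Their orders are divisible by $3$. By Lemma \ref{count3} and Theorem \ref{Deuring}, each $|Z(a,0)|$ is therefore $(Q+1)^2$ or $q - Q + 1$. The cardinalities sum to $n$, so the first value occurs
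$$
\frac{n - (q+1)(q-Q+1)}{3Q} = \frac{q-Q+1}{3} \ge r
$$
times.
\end{proof}

\begin{corollary}
Let $0 < \varepsilon < 1/4$. For all prime powers $q \le X$ with $O_\varepsilon(X^{1-\varepsilon})$ exceptions, $d(\C_3^{(r)}) = n - rM_3$ for every $r \le q^{1/4-\varepsilon}$.
\end{corollary}

\begin{proof}
Discard the $O(\sqrt{X})$ non-prime $q$, and also those with $\Delta := 4q - t_3^2 < q^{1/2-\varepsilon}$. The latter number $O(X^{1-\varepsilon})$, since $(t_3, \Delta)$ determines $q$. For the remaining $q \ge 5$, Table \ref{tableMasses} and Siegel's bound $H(\Delta) \gg_\varepsilon \Delta^{(1-\varepsilon)/2}$ \cite{Siegel} give $h_3(M_3) \ge H(\Delta) \gg_\varepsilon q^{1/4-3\varepsilon/4}$. So for large $q$ we are in case 2 of Theorem \ref{multiple}.
\end{proof}

The next theorem explains why the admissible range is shorter over non-prime fields. For $i = 3$ it shows that $\sqrt{q}$ is the right order of magnitude for a range valid for all $q$.

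\begin{theorem}
Let $Q$ be a sufficiently large prime power, and let $(i, q, r)$ be $(3,\, Q^2,\, Q+1)$ or $(4,\, Q^3,\, Q^2+Q-1)$. Then $d(\C_i^{(r)}) < n - rM_i$.
\end{theorem}

\begin{proof}
Let $G' \subset \F{Q^i}^*$ and $M_i'$ be the analogues of $G$ and $M_i$ over $\F{Q}$. The group $G'$ has index $e = Q^2-Q+1$ (resp. $Q^4-Q^2+1$) in $G$. The monomial $\mu := X_0^QX_2$ (resp. $X_1^QX_2^{Q^2-1}$) has degree $r$, and on $G$ it equals $x^{-e}$ (resp. $x^e$). So it maps $G$ onto $G'$ with fibers of cardinality $e$. Since $[\F{q} : \F{Q}]$ is prime to $i$, the restriction of $\Tr$ to $\F{Q^i}$ is the trace to $\F{Q}$. By Theorem \ref{distance} over $\F{Q}$, for suitable $a \in \F{Q^i}$, $b \in \F{Q}$ the word $\big(\Tr(a\mu(x)) + b\big)_{x \in G}$ of $\C_i^{(r)}$ is non-zero and has
$$
eM_i' = rq\big(1 + 2Q^{-1/2} + O(Q^{-1})\big)
$$
zeros. On the other hand, $rM_i = rq\big(1 + O(Q^{-1})\big)$.
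\end{proof}

\begin{remark} \label{open}
Theorem {\rm\ref{packing4}} gives $d(\C_4^{(r)}) \le n - rM_4$ for all $r \le (q+1-t_4)/2$. We do not know how far beyond $q/66$ equality persists for prime $q$. For $\C_3^{(r)}$ and admissible $r$ outside the three cases of Theorem {\rm\ref{multiple}}, we prove only the lower bound and the criterion of Corollary~{\rm\ref{reduction}}.
\end{remark}

\end{document}
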